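# On the Fundamental Groups of Regular Sasakian Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract:** We show that in each dimension $2n+1\ge5$ the following three classes of groups coincide: the orbifold fundamental groups of compact Sasakian orbifolds, the fundamental groups of compact Sasakian manifolds, and the fundamental groups of compact regular Sasakian $\eta$-Einstein manifolds. Every compact Sasakian manifold of such a dimension even receives an $n$-connected map from a regular $\eta$-Einstein one. The statements about groups fail in dimension three, and we determine exactly which Sasakian groups have no regular realization.

## Introduction

Let $X$ be a smooth projective variety and $L$ an ample line bundle on $X$. By the Boothby–Wang construction, the unit circle bundle $S(X,L)$ of $L^{-1}$ is a Sasakian manifold whose Reeb field generates a free circle action. Such manifolds are called *regular*. They are quite special. Up to a small deformation, a general compact Sasakian manifold is only a Seifert bundle over a projective orbifold, and many Sasakian manifolds carry no regular structure at all.

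One may ask whether the fundamental group detects this difference. Call a group *Sasakian* if it is the fundamental group of a compact Sasakian manifold. The analogous question in projective geometry has long been understood. Serre [Ser] proved that finite groups are projective, and an extension of his method shows that orbifolds produce no new projective groups (see [Cam]). That method enlarges the orbifold by simply connected fibres. It does not carry over to Sasakian groups, because an ample class is non-zero on $\pi_2$ of such a fibre, and this makes the Reeb orbit a torsion element of the fundamental group. Indeed, Kotschick and Placini [KP], continuing the study begun by Chen [Ch], showed that Sasakian groups are not closed under direct products, and that a group often bounds the dimension of the Sasakian manifolds realizing it.

We answer the question by keeping the dimension fixed and using only finite morphisms. A map is called *$n$-connected* if it is bijective on $\pi_i$ for $i<n$ and surjective on $\pi_n$. For a finite group $F$ acting on $M$ we write $M_{hF}=M\times_FEF$.

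**Theorem A:** *Let $M$ be a compact Sasakian manifold of dimension $2n+1\ge5$. Let a finite group $F$ act on $M$ by Sasakian automorphisms, not necessarily freely or effectively. Then there are a compact regular Sasakian $\eta$-Einstein manifold $M'$ of dimension $2n+1$ and an $n$-connected map $M'\to M_{hF}$. Moreover, $M'$ is spin and carries a Lorentzian Einstein metric with negative Einstein constant.*

When $F$ is trivial, $M'$ has the same homotopy type as $M$ in degrees below $n$. For fundamental groups we can allow arbitrary orbifolds.

**Theorem B:** *For a group $\Gamma$ and an integer $n\ge2$ the following are equivalent.*

1. *$\Gamma$ is the orbifold fundamental group of a compact Sasakian orbifold of dimension $2n+1$.*
2. *$\Gamma$ is the fundamental group of a compact Sasakian manifold of dimension $2n+1$.*
3. *$\Gamma$ is the fundamental group of a compact regular Sasakian $\eta$-Einstein manifold of dimension $2n+1$.*

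For example, if $H_{2n+1}$ is the Heisenberg group and $n\ge2$, then every discrete cocompact subgroup of $H_{2n+1}\rtimes U(n)$ is a Sasakian group, whether or not it has torsion.

Finite covers of orbifolds by smooth varieties, cut out as complete intersections, are due to Kresch and Vistoli [KV]. The use of invariant forms to avoid fixed points is Serre's. We combine these ideas with the Lefschetz theorem of Goresky and MacPherson [GM], so as to control the fundamental group and the polarization together. We then adjust the canonical bundle so that the Aubin–Yau theorem applies.

Dimension three is a true exception, and we find:

**Corollary C:** *In each odd dimension at least five, Sasakian groups are closed under direct products with finite groups. A Sasakian group fails to be the fundamental group of any compact regular Sasakian manifold if and only if it is the infinite fundamental group of a compact Sasakian 3-manifold and is not the fundamental group of a principal circle bundle with non-zero Euler class over a closed oriented surface.*

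## 1. Some Sasakian and Algebraic Preliminaries

All manifolds and orbifolds are connected, and orbifolds are effective. We normalize a Sasakian metric as $g=g^T+\eta\otimes\eta$, where the transverse Kähler metric $g^T$ has Kähler form $\frac12d\eta$. If $\xi$ is the Reeb field and $\mathcal D=\ker\eta$, then

$$\operatorname{Ric}_g(\xi,\cdot)=2n\,\eta,\qquad \operatorname{Ric}_g|_{\mathcal D}=\operatorname{Ric}_{g^T}-2g^T.\tag{1.1}$$

The structure is *$\eta$-Einstein* when $g^T$ is Einstein.

We recall the structure theory from Chapter 7 of [BG2]. The closure of the Reeb flow on a compact Sasakian manifold or orbifold is a torus, which is central in the automorphism group. Following Rukimbira [Ruk], replace $\xi$ by a nearby rational vector in the Lie algebra of this torus. This gives a *quasi-regular* structure, that is, one whose Reeb field generates a circle action. Every automorphism of the old structure preserves the new one.

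A quasi-regular Sasakian orbifold is the circle orbibundle of $L^{-1}$, for a positive line orbibundle $L$ over a compact complex orbifold $\mathcal X$. By Baily's theorem [Bai], the underlying space of $\mathcal X$ is a projective variety, and a power of $L$ descends to an ample line bundle on it. For manifolds this has the following familiar form.

**Proposition 1.2:** *Let $M^{2n+1}$ be a compact quasi-regular Sasakian manifold. Then $A=\bigoplus_{k\ge0}H^0(\mathcal X,L^k)$ is a finitely generated graded algebra with $A_0=\mathbb C$. The affine variety $Y=\operatorname{Spec}A$ has dimension $n+1$, and the complement $Y^*$ of its vertex is the smooth cone $M\times\mathbb R^+$. Automorphisms of $M$ act on $Y$ algebraically and commute with the action of $\mathbb C^*$.*

Our main tool is a special case of the theorem in Part II, §1.2 of [GM], together with Bertini's theorem. The morphism in it need not be proper.

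**Theorem 1.3** [GM]: *Let $U$ be a smooth connected complex variety, and let $\pi:U\to\mathbb P^K$ be a morphism all of whose non-empty fibres have dimension $k$. Let $H\subset\mathbb P^K$ be a general linear subspace of codimension $c\ge1$, and suppose that $m=\dim U-k-c\ge1$. Then $\pi^{-1}(H)$ is smooth of codimension $c$ in $U$, and the inclusion $\pi^{-1}(H)\to U$ is $m$-connected.*

We also use an elementary consequence of the five lemma. If $f$ is $m$-connected and a circle bundle is pulled back along $f$, then the induced map of total spaces is $m$-connected.

## 2. Regular Sasakian Geometry

We begin by showing that a regular Sasakian manifold can be made $\eta$-Einstein without changing its homotopy groups in low degrees.

**Proposition 2.1:** *Let $X$ be a smooth projective variety of dimension $n\ge2$, and let $L$ be ample. There are an integer $j>0$ and a smooth double cover $p:X'\to X$ such that $p$ is $n$-connected and $K_{X'}=p^*L^j$.*

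**Proof:** Choose $j>0$ so that $B=L^j\otimes K_X^{-1}$ is very ample. Let $p:\mathbb B\to X$ be the total space of $B$, and let $\tau$ be the tautological section of $p^*B$. Consider the sections

$$c\,\tau^2+a\,\tau+b,\qquad c\in\mathbb C,\quad a\in H^0(X,B),\quad b\in H^0(X,B^2)$$

of $p^*B^2$. They have no common zero, and the morphism $\mathbb B\to\mathbb P^K$ which they define is injective. Indeed, the sections $b$ determine the point of $X$, and the ratios $a\tau/b$ then determine the point of the fibre.

Let $X'$ be the zero set of a general such section. By Theorem 1.3 with $k=0$ and $c=1$, it is smooth and its inclusion in $\mathbb B\simeq X$ is $n$-connected. The coefficient of $\tau^2$ is non-zero, so $X'\to X$ is finite of degree two and $X'$ is projective. Since $K_{\mathbb B}=p^*(K_X\otimes B^{-1})$, adjunction gives

$$K_{X'}=p^*(K_X\otimes B)=p^*L^j.\qquad\blacksquare$$

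**Proposition 2.2:** *With $X$ and $L$ as above, there are a compact regular Sasakian $\eta$-Einstein manifold $M'$ of dimension $2n+1$ and an $n$-connected map $M'\to S(X,L)$. The manifold $M'$ is spin and carries a Lorentzian Einstein metric with Einstein constant $-2n$.*

**Proof:** Take $p:X'\to X$ from Proposition 2.1. The bundle $L'=p^*L$ is ample because $p$ is finite. Put $M'=S(X',L')$. The map $M'\to S(X,L)$ is then $n$-connected.

Since $K_{X'}=(L')^j$, the theorem of Aubin and Yau [Au, Yau] gives a Kähler form $\omega\in\pi c_1(L')$ with Ricci form $-2j\omega$. Choose a connection form $\eta$ on $M'$ with $d\eta=2\omega$. It defines a regular Sasakian structure with $\operatorname{Ric}_{g^T}=-2j\,g^T$. The bundle $K_{X'}$ becomes trivial on $M'$, so $c_1(\mathcal D)=0$ and $M'$ is spin.

The last assertion follows from a standard homothety (see [BGM]). Multiply $\eta$ and $g^T$ by $j/(n+1)$, so that $\operatorname{Ric}_{g^T}=-(2n+2)g^T$. For $h=g^T-\eta\otimes\eta$, the Lorentzian counterpart of 1.1 is

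$$\operatorname{Ric}_h(\xi,\cdot)=2n\,\eta,\qquad \operatorname{Ric}_h|_{\mathcal D}=\operatorname{Ric}_{g^T}+2g^T.$$

Hence $\operatorname{Ric}_h=-2n\,h$. ∎

Next we remove the isotropy of the Reeb flow and the fixed points of $F$ in one step.

**Proposition 2.3:** *Let $M$ and $F$ be as in Theorem A. There are a smooth projective variety $X$ of dimension $n$, an ample line bundle $L$ on $X$, and an $n$-connected map $S(X,L)\to M_{hF}$.*

**Proof:** We may assume that $M$ is quasi-regular. Let $Y$ be the cone of Proposition 1.2. Put

$$V=\mathbb C[F]^{\oplus(n+1)},\qquad r=\dim V,$$

and let $\mathbb C^*$ act on $V$ by scalars, that is, with weight one. Then $G=F\times\mathbb C^*$ acts on the cone $\mathbf Y=Y\times V$. We denote its vertex by $o$ and its graded coordinate ring by $\mathbf A$.

Let $d$ be a common multiple of the degrees of a set of homogeneous generators of $\mathbf A^F$. The only common zero of the elements of $\mathbf A^F_d$ is $o$. As they are homogeneous, they define a finite morphism from $\mathbf Y$ to an affine space. They therefore define a $G$-invariant morphism

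$$\pi:\mathbf Y\setminus\{o\}\longrightarrow\mathbb P^K$$

whose fibres are finite unions of $\mathbb C^*$-orbits.

Let $V_0\subset V$ be the union of $\{0\}$ and all eigenspaces of all elements $f\ne1$ of $F$. No such element acts on $\mathbb C[F]$ as a scalar. Hence $V_0$ has codimension at least $n+1$ in $V$. Consider the two closed cones

$$\{\text{vertex of }Y\}\times V\qquad\text{and}\qquad Y\times V_0.\tag{2.4}$$

Each has dimension at most $r$, so its image under $\pi$ has dimension at most $r-1$. A general linear subspace $H\subset\mathbb P^K$ of codimension $r$ misses both images. Put $Z=\pi^{-1}(H)$.

Since $Z$ misses the first cone, it lies in the smooth connected variety $U=Y^*\times V$. Apply Theorem 1.3 to $\pi|_U$, with $\dim U=n+1+r$, $k=1$ and $c=r$. We find that $Z$ is smooth of dimension $n+1$ and that $Z\to U$ is $n$-connected. The projections $U\to Y^*\to M$ are $F$-equivariant homotopy equivalences. Thus $Z\to M$ is $F$-equivariant and $n$-connected, and it follows that $Z_{hF}\to M_{hF}$ is $n$-connected.

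Since $Z$ misses the second cone, $G$ acts freely on $Z$. To see this, suppose that $(f,\lambda)$ fixes $(y,v)\in Z$. Then $\lambda fv=v$ with $v\notin V_0$, which forces $f=1$ and $\lambda=1$.

The weights of $\mathbb C^*$ are positive and $Z\cup\{o\}$ is closed in $\mathbf Y$. So the action of $G$ on $Z$ is proper and cocompact, and $X=Z/G$ is a compact complex manifold of dimension $n$. The principal $\mathbb C^*$-bundle $Z/F\to X$ is the complement of the zero section in $L^{-1}$, where the local sections of $L$ are the functions of weight one. The map $X\to H$ induced by $\pi$ is finite and pulls $\mathcal O(1)$ back to $L^d$. Hence $X$ is projective and $L$ is ample.

Finally, $F$ acts freely on $Z$, so $S(X,L)\simeq Z/F\simeq Z_{hF}$. ∎

**Proof of Theorem A:** Compose the maps given by Propositions 2.2 and 2.3. ∎

## 3. Sasakian Groups

An orbifold need not be the quotient of a manifold by a finite group, so Theorem B requires another construction. We give it in three lemmas.

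Let $\mathcal M$ be a compact Sasakian orbifold of dimension $2n+1\ge5$. We may assume that it is quasi-regular. Let $\mathcal X$ and $L$ be as in Section 1, and let $X$ be the underlying variety of $\mathcal X$. Consider the bundle of projective spaces

$$\mathcal P=\mathbb P\big(T\mathcal X^{\oplus(n+1)}\oplus\mathcal O^{\oplus(n+1)}\big)\longrightarrow\mathcal X,$$

and let $r$ be the dimension of its fibres. The orbifold $\mathcal P$ carries a positive line orbibundle, namely the relative $\mathcal O(1)$ twisted by a high power of $L$. By [Bai] its underlying space $P$ is a projective variety. The morphism $q:P\to X$ has fibres of dimension $r$. Let $U\subset P$ be the Zariski open set of points with trivial isotropy group.

**Lemma 3.1:** *The complement of $U$ in $P$ has codimension at least $n+1$.*

**Proof:** Let $\gamma\ne1$ belong to an isotropy group of $\mathcal X$. Then $\gamma$ acts non-trivially on the tangent space at each of its fixed points in an orbifold chart. Consider its action on the corresponding fibre of $T\mathcal X^{\oplus(n+1)}\oplus\mathcal O^{\oplus(n+1)}$. The eigenspace for the eigenvalue $1$ has codimension at least $n+1$ because of the first summand. Every other eigenspace has codimension at least $n+1$ because of the second summand. The fixed points of $\gamma$ in the projectivized fibre are the projectivized eigenspaces, and the lemma follows. ∎

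The next lemma is the construction of [KV] in our setting. Embed $P$ in a projective space, and follow this by the Veronese embedding of degree $n$. We obtain an embedding $P\subset\mathbb P^K$.

**Lemma 3.2:** *Let $H\subset\mathbb P^K$ be a general linear subspace of codimension $r$, and put $X_1=P\cap H$. Then $X_1$ is a smooth projective variety of dimension $n$ contained in $U$. The inclusion $X_1\to U$ is $n$-connected, and $q:X_1\to X$ is finite.*

**Proof:** By Lemma 3.1 we have $\dim(P\setminus U)\le r-1$, so $H$ misses $P\setminus U$. Smoothness and connectivity follow from Theorem 1.3 with $k=0$ and $c=r$.

Any $n+1$ distinct points impose independent conditions on forms of degree $n$. Hence the hyperplanes of $\mathbb P^K$ containing a given positive dimensional subvariety of $P$ form a linear space of codimension at least $n+1$.

Let $P'\subset P$ be a closed subset whose fibres over $X$ have dimension at most $s$, where $s\ge1$. Consider the closed set of pairs $(x,H')$, with $x\in X$ and $H'$ a hyperplane, such that $\dim(P'_x\cap H')=s$. For each $x$, such a hyperplane must contain one of the finitely many $s$-dimensional components of $P'_x$. So these hyperplanes form a set of codimension at least $n+1$. As $\dim X=n$, a general hyperplane belongs to none of these sets, and the fibres of $P'\cap H'$ have dimension at most $s-1$.

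Applying this $r$ times, starting from $P'=P$, shows that $X_1\to X$ has finite fibres. It is proper, hence finite. ∎

The orbibundle $L$ pulls back to an ordinary line bundle on $U$. Let $L_1$ be its restriction to $X_1$.

**Lemma 3.3:** *The bundle $L_1$ is ample, and $\pi_1(S(X_1,L_1))\cong\pi_1^{\rm orb}(\mathcal M)$.*

**Proof:** A power of $L_1$ is the pullback of an ample bundle on $X$ by a finite morphism, so $L_1$ is ample.

Let $\mathcal Q=\mathcal M\times_{\mathcal X}\mathcal P$. It is a bundle over $\mathcal M$ with simply connected fibre $\mathbb P^r$, and therefore $\pi_1^{\rm orb}(\mathcal Q)\cong\pi_1^{\rm orb}(\mathcal M)$. Let $S\subset\mathcal Q$ be the part lying over $U$. It is a manifold and a principal circle bundle over $U$. By Lemma 3.1 its complement has real codimension at least $6$ in the orbifold charts, so $\pi_1(S)\cong\pi_1^{\rm orb}(\mathcal Q)$.

The restriction of $S$ to $X_1$ is $S(X_1,L_1)$. By Lemma 3.2 its inclusion in $S$ is $n$-connected. Since $n\ge2$, this inclusion is an isomorphism on $\pi_1$. ∎

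**Proof of Theorem B:** The implications (3) ⇒ (2) ⇒ (1) are trivial. If (1) holds, then $\Gamma\cong\pi_1(S(X_1,L_1))$ by Lemma 3.3. Proposition 2.2 now gives (3). ∎

We turn to dimension three. The following lemma is an instance of the dimension bounds studied in [KP]. Theorem A gives a short proof of it.

**Lemma 3.4:** *Suppose that $\Gamma$ has a subgroup of finite index isomorphic to the infinite fundamental group of a compact Sasakian 3-manifold. Then $\Gamma$ is not the fundamental group of a compact Sasakian manifold of dimension at least five.*

**Proof:** A compact Sasakian 3-manifold is a Seifert manifold with non-zero Euler number. If its fundamental group is infinite, it is finitely covered by a circle bundle $N$ with non-zero Euler class over a closed oriented surface of positive genus [Sc]. Finite covers of Sasakian manifolds are Sasakian, so we may assume that $\Gamma=\pi_1(N)$.

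The manifold $N$ is aspherical. By the Gysin sequence, $H^1(N;\mathbb R)$ is non-zero and is pulled back from the surface, while the top class of the surface vanishes on $N$. Thus all products of classes in $H^1(\Gamma;\mathbb R)$ vanish.

Suppose that $\Gamma$ is realized in dimension $2n+1\ge5$. By Theorem A we may write $\Gamma=\pi_1(S)$, where $S=S(X,L)$ and $\dim X=n\ge2$. The Gysin sequence gives $H^1(X;\mathbb R)=H^1(S;\mathbb R)=H^1(\Gamma;\mathbb R)$. It also shows that the kernel of $H^2(X;\mathbb R)\to H^2(S;\mathbb R)$ is spanned by $c_1(L)$.

Choose a non-zero holomorphic 1-form $\varphi$ on $X$, and put $a=[i\varphi\wedge\bar\varphi]$. This is a product of classes of degree one, so it vanishes on $S$. Hence $a=t\,c_1(L)$ for some $t$, and $t>0$ because $a\cdot c_1(L)^{n-1}>0$. But $a^2=0$, whereas $c_1(L)^2\ne0$. This is a contradiction. ∎

**Proof of Corollary C:** Let $\Gamma=\pi_1(M)$, where $M$ is compact Sasakian of dimension at least five. Let a finite group $F$ act trivially on $M$. Then $\pi_1(M_{hF})=\Gamma\times F$, and Theorem A proves the first assertion. Taking $M=S^5$ shows in particular that every finite group has a regular realization.

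By this and Theorem B, a Sasakian group with no regular realization must be the infinite fundamental group of a Sasakian 3-manifold. By Lemma 3.4, such a group can be realized only in dimension three. The compact regular Sasakian 3-manifolds are exactly the principal circle bundles with non-zero Euler class over closed oriented surfaces. This proves the second assertion. ∎

Both non-trivial implications of Theorem B fail for $n=1$. The fundamental group of the Brieskorn sphere $\Sigma(2,3,7)$ is Sasakian, infinite and perfect, so by Corollary C it has no regular realization in any dimension. Next, extend the standard lattice of $H_3$ by the involution $(x,y,z)\mapsto(-x,-y,z)$. The result is the orbifold fundamental group of a compact Sasakian 3-orbifold. It is infinite and has torsion, so it is not the group of a Sasakian 3-manifold. By Lemma 3.4 it is not Sasakian in any dimension.

We close with the limits of these results. First, the connectivity in Theorem A cannot be raised for $n=2$. A simply connected regular Sasakian 5-manifold is a circle bundle with primitive Euler class over a simply connected surface, so its second homology is torsion free. However, there are simply connected Sasakian 5-manifolds whose second homology is finite and non-zero [BG1].

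Second, the sign of the transverse Ricci curvature cannot be preserved. Fano manifolds are simply connected, so circle bundles over them have cyclic fundamental group. On the other hand, there are spherical space forms $S^{4m+3}/\Gamma$ which are Sasakian-Einstein with $\Gamma$ non-cyclic.

Finally, we do not obtain a list of the Sasakian groups. In dimensions at least five, our results reduce that problem to circle bundles of roots of the canonical bundle over smooth canonically polarized varieties.
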